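# Strong positive recurrence characterizes $\bar d$-continuity on countable Markov shifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhullar proved that, on a countable full shift, the Ruelle–Perron–Frobenius measure of a strongly positive recurrent weakly Hölder potential depends $\bar d$-continuously on the potential. We prove that the dependence is locally Lipschitz, on every transitive countable Markov shift and for all strongly positive recurrent potentials with summable variations. In the uniform norm it is $1/2$-Hölder at each such potential, and this exponent is optimal. At every other positive recurrent potential it is discontinuous, with the largest possible jump. The proofs rest on a transport inequality that needs no spectral gap, and on an asymptotic formula identifying $\bar d$-distance with escaped mass.

## 1. Introduction

### 1.1 Notation

Let $S$ be a finite or countable set and let $\Sigma\subset S^{\mathbb N_0}$ be a topologically transitive Markov shift, with shift map $\sigma$. We write $\mu(f)=\int f\,d\mu$ and $S_nf=\sum_{i<n}f\circ\sigma^i$. For invariant probability measures, $\bar d(\mu,\mu')$ is the infimum, over all joinings, of the probability of $\{x_0\ne y_0\}$.

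For $u:\Sigma\to\mathbb R$ and $n\geq0$, put
$$\operatorname{var}_nu=\sup\{|u(x)-u(y)|:x_i=y_i\text{ for }i<n\},\qquad |u|_{\rm sv}=\sum_{n\ge0}\operatorname{var}_nu .$$
A potential $\phi$ has *summable variations* if $\sum_{n\ge2}\operatorname{var}_n\phi<\infty$. It may be unbounded, and $\operatorname{var}_1\phi$ may be infinite.

A *loop at $a\in S$* is a word $w$ such that $wa$ is admissible and begins with $a$. Let $N_b(w)$ be the number of occurrences of $b$ in $w$. The loop is *prime* if $N_a(w)=1$. Let $Z_n(\phi,a)$ be the sum of $e^{S_n\phi(w^\infty)}$ over loops at $a$ of length $n$, and let $Z_n^*(\phi,a)$ be the same sum over prime loops. The Gurevich pressure is $P(\phi)=\limsup\frac1n\log Z_n(\phi,a)$.

A potential with summable variations and finite pressure is

- *positive recurrent* (PR) if $\sum e^{-nP(\phi)}Z_n(\phi,a)=\infty$ and $\sum ne^{-nP(\phi)}Z^*_n(\phi,a)<\infty$;
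- *strongly positive recurrent* (SPR) if $\limsup\frac1n\log Z_n^*(\phi,a)<P(\phi)$ for some $a$.

Thus the terms PR and SPR always include summable variations and finite pressure. Every SPR potential is PR. Every PR potential has a Ruelle–Perron–Frobenius (RPF) measure $m_\phi$, which may have infinite entropy.

### 1.2 Previous results

Coelho and Quas [CQ] proved $\bar d$-continuity of $\phi\mapsto m_\phi$ on finite full shifts. Bhullar [Bh, Theorem 1.1] proved it for weakly Hölder SPR potentials on countable full shifts, with respect to the Hölder metric $d_\theta$.

The strongest later result I know is due to Maxmud [M]. For Hölder potentials of finite pressure on mixing shifts with the big images and preimages (BIP) property, it gives
$$\bar d(\mu,m_\phi)\le C\sqrt{P(\phi)-h(\mu)-\mu(\phi)},\qquad \bar d(m_\phi,m_\psi)\le C\|\phi-\psi\|_\infty^{1/2}.\tag{1.1}$$
On finite alphabets, Chazottes, Moles and Ugalde [CMU] proved the first inequality for a class of potentials containing those with $\operatorname{var}_n\phi=O(n^{-\gamma})$, $\gamma>2$. Climenhaga and Kumari [CK] proved it for measures of maximal entropy on mixing shifts of finite type. For SPR Hölder potentials on shifts of finite entropy, Rühr and Sarig [RS] proved its weaker analogue for Hölder test functions.

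Gaussian concentration bounds are closely related. They are known for Young towers with exponential tails [CG], for geometrically ergodic Markov chains [DG], and for chains whose transition kernels satisfy summability conditions [CGT].

### 1.3 Results

**Theorem A.** *Let $\phi$ be a PR potential on a transitive Markov shift.*

1. *If $\phi$ is SPR, there is $K<\infty$ such that, for every PR potential $\psi$,*
$$\bar d(m_\phi,m_\psi)\le K|\psi-\phi|_{\rm sv},\qquad \bar d(m_\phi,m_\psi)\le\sqrt{2K\|\psi-\phi\|_\infty}.$$
*All potentials in some $|\cdot|_{\rm sv}$-neighbourhood of $\phi$ are SPR and admit the same $K$. In particular, $\psi\mapsto m_\psi$ is Lipschitz on that neighbourhood.*
2. *If $\phi$ is not SPR, there are SPR potentials $\psi_j$ such that $\psi_j-\phi$ depends only on $x_0$, $\|\psi_j-\phi\|_\infty\to0$, and $\bar d(m_{\psi_j},m_\phi)\to1$.*
3. *The exponent $1/2$ in part 1 cannot be increased, even for $\phi=0$ on the full two-shift and locally constant $\psi$.*

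Since $|\psi-\phi|_{\rm sv}\le d_\theta(\phi,\psi)/(1-\theta)$, part 1 contains Bhullar's theorem. In part 2 we also have $d_\theta(\psi_j,\phi)\to0$. So, for each of the three distances on potentials, **the map $\psi\mapsto m_\psi$ is $\bar d$-continuous at $\phi$ if and only if $\phi$ is SPR.**

To allow infinite entropy, we define the pressure defect of an invariant probability measure by
$$I_\phi(\mu)=\sup_f\{\mu(f)-P(\phi+f)+P(\phi)\},$$
where $f$ ranges over bounded functions of finitely many coordinates. If $\phi\in L^1(\mu)$, the variational principle [S1, IJT] gives $I_\phi(\mu)\le P(\phi)-h(\mu)-\mu(\phi)$.

**Theorem B.** *If $\phi$ is SPR, there is $K<\infty$ such that every invariant probability measure $\mu$ satisfies*
$$\bar d(\mu,m_\phi)^2\le K I_\phi(\mu).$$
*All potentials in some $|\cdot|_{\rm sv}$-neighbourhood of $\phi$ are SPR and admit the same $K$.*

**Theorem C.** *Let $\phi$ be PR and let $\mu_j$ be invariant probability measures with $I_\phi(\mu_j)\to0$. Then, for every state $a$,*
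$$\bar d(\mu_j,m_\phi)=1-\frac{\mu_j[a]}{m_\phi[a]}+o(1).$$

Theorems A and B contain (1.1), because the potentials in (1.1) are automatically SPR. Indeed, BIP and mixing provide finitely many words of a common length that connect every state to $a$. The Gibbs property then gives a uniformly positive conditional probability of visiting $a$ within a fixed time. Hence return times have exponential tails, and $e^{-nP(\phi)}Z_n^*(\phi,a)$ decays exponentially.

Compared with (1.1), we remove both the BIP and the Hölder hypotheses, and we add the Lipschitz bound, the converse, the sharpness statement and Theorem C. For Hölder potentials, [CG] offers another route to the concentration estimate behind Theorem B. That route is unavailable under summable variations, where mixing need not be exponential and where inducing or normalizing need not preserve summability. To my knowledge, Theorem B at this regularity is new even on finite alphabets. It covers $\operatorname{var}_n\phi=O(n^{-\gamma})$ for every $\gamma>1$.

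### 1.4 Method

We cut trajectories into independent blocks by a regeneration construction in the tradition of Lalley [L], Berbee [Be] and Comets–Fernández–Ferrari [CFF]. Summable variations guarantees only a first moment for the block length, which is too little for the usual concentration arguments. The main new step, Proposition 4.2, bounds the variance contributed by one block by a constant plus a small multiple of itself.

We also use Wiener's lemma as in Erdős–Feller–Pollard [EFP], and a stopping argument of John–Nirenberg type. The passage from exponential moments to transport and pressure inequalities follows the ideas of Bobkov–Götze [BG] and [RS]; compare [CK, Theorem C]. For escape of mass in the topology of convergence on cylinders, see [ITV].

## 2. Preliminaries

Let $L_\phi f(x)=\sum_{\sigma y=x}e^{\phi(y)}f(y)$. We use two standard results.

**The generalized RPF theorem** [S1, S2, BS]. Pressure and positive recurrence do not depend on the state $a$. If $\phi$ is PR, there are a positive continuous function $h_\phi$ and a measure $\nu_\phi$, finite and positive on nonempty cylinders, with
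$$L_\phi h_\phi=e^{P(\phi)}h_\phi,\qquad L_\phi^*\nu_\phi=e^{P(\phi)}\nu_\phi,\qquad\nu_\phi(h_\phi)=1.$$
The measure $m_\phi=h_\phi\nu_\phi$ is uniquely determined, invariant and ergodic. The transitive case follows from the mixing case by the cyclic decomposition.

**Duality.** Let $\mathcal L_n$ be the set of functions $F:S^{\mathbb N_0}\to\mathbb R$ such that
$$|F(x)-F(y)|\le\#\{i<n:x_i\ne y_i\},$$
and let $\mathcal L=\bigcup_n\mathcal L_n$. These functions are defined on all sequences, admissible or not. The finite-block description of $\bar d$ [GNS] and Kantorovich–Rubinstein duality give
$$\bar d(\mu,\mu')=\sup_{n\geq1}\ \sup_{F\in\mathcal L_n}\frac{\mu(F)-\mu'(F)}n.\tag{2.1}$$

For $\phi$ with summable variations, fix a summable sequence $v_n\ge\operatorname{var}_{n+1}\phi$, $n\ge1$, and put $B=\exp\sum_nv_n$. For every loop $w$ at $a$,
$$|S_{|w|}\phi(wy)-S_{|w|}\phi(wy')|\le\log B\qquad(y,y'\in[a]).\tag{2.2}$$
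Concatenating loops gives $Z_{n+n'}\ge B^{-2}Z_nZ_{n'}$, and therefore
$$P(\phi)\ge\tfrac1n\log\big(B^{-2}Z_n(\phi,a)\big)\quad\text{for all }n.\tag{2.3}$$

**Lemma 2.1.** *Every SPR potential is PR.*

*Proof.* Assume $P(\phi)=0$ and let $a$ witness SPR. Clearly $\sum nZ_n^*<\infty$. Let $A_k(s)$ be the sum of $e^{S_{|w|}\phi(w^\infty)+s|w|}$ over loops at $a$ with $N_a(w)=k$. Then $A_{k+l}\le B^2A_kA_l$, and $A_1(s)<\infty$ for small $s>0$.

Suppose that $\sum_n Z_n=\sum_k A_k(0)$ is finite. Then $B^2A_k(0)<1$ for some $k$. By dominated convergence, $B^2A_k(s)<1$ for small $s>0$. Hence $\sum_nZ_ne^{sn}=\sum_lA_l(s)<\infty$, contradicting $P(\phi)=0$. ∎

**Lemma 2.2.** *Let $\psi$ be a Borel function, let $\hat\nu$ be a measure finite on cylinders with $L_\psi^*\hat\nu=e^p\hat\nu$, and let $\mu\ll\hat\nu$ be an invariant probability measure. If $\chi$ has summable variations and $\chi-\psi$ is bounded, then*
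$$P(\chi)\ge p+\mu(\chi-\psi).$$

*Proof.* Put $f=\chi-\psi$. By the ergodic theorem, the set $\{\lim S_Nf/N\ge\mu(f)\}$ meets some cylinder $[b]$ in positive $\mu$-measure. For $\varepsilon>0$, let
$$E_N=[b]\cap\sigma^{-N}[b]\cap\{S_Nf\ge N(\mu(f)-\varepsilon)\}.$$
By Poincaré recurrence, $\limsup E_N$ has positive $\mu$-measure, hence positive $\hat\nu$-measure. So $\sum\hat\nu(E_N)=\infty$. Summing over loops $w$ at $b$ and using (2.2) for $\chi$, we get
$$e^{N(p+\mu(f)-\varepsilon)}\hat\nu(E_N)\le\int_{[b]}\sum_{|w|=N}e^{S_N\chi(wy)}\,d\hat\nu(y)\le C Z_N(\chi,b),$$
with $C$ independent of $N$. Thus $P(\chi)\ge p+\mu(f)-\varepsilon$. ∎

Let $\phi,\psi$ be PR, with $u=\psi-\phi$ bounded. The lemma gives $P(\phi+f)\ge P(\psi)+m_\psi(f-u)$ for every $f$ in the definition of $I_\phi$. It also gives $P(\psi)\ge P(\phi)+m_\phi(u)$. Consequently
$$I_\phi(m_\psi)\le m_\psi(u)-m_\phi(u).\tag{2.4}$$

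## 3. Regeneration

In this section $\phi$ is PR. Subtracting a constant, assume $P(\phi)=0$. Fix a state $a$; all loops are at $a$. Write $m=m_\phi$, and let $\nu$ be the normalized restriction of $\nu_\phi$ to $[a]$. For every loop $w$ and every Borel $H\ge0$,
$$\int_{[wa]}H\,d\nu=\int e^{S_{|w|}\phi(wy)}H(wy)\,d\nu(y).\tag{3.1}$$
By (2.2), for $y\in[a]$,
$$B^{-1}\le\frac{e^{S_{|w|}\phi(wy)}}{\nu[wa]}\le B,\qquad \int_{[wa]}H\circ\sigma^{|w|}\,d\nu\le B\,\nu[wa]\,\nu(H).\tag{3.2}$$

Let $0=\tau_0<\tau_1<\cdots$ be the times at which $x$ visits $a$, and let $x^{(k)}$ be the loop $x_0\cdots x_{\tau_k-1}$. Put $\alpha=1/m[a]$. Since $\nu\ll m$, the ergodic theorem gives
$$\tau_k/k\to\alpha,\qquad N_b(x^{(k)})/k\to\alpha\,m[b]\qquad\nu\text{-a.e.}\tag{3.3}$$

### 3.1 Independent blocks

For $n\ge1$, let $\phi_n(x)$ be the infimum of $\phi$ on $[x_0\cdots x_n]$. Then $\phi_n\uparrow\phi$ and $0\le\phi-\phi_n\le v_n$.

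Define a probability $\mathbb P$ as follows. Sample $x$ from $\nu$. Given $x$, sample independent positive integers $R_0,R_1,\dots$ with
$$\mathbb P(R_i\le n\mid x)=\exp\big((\phi_n-\phi)(\sigma^ix)\big).$$
Call $j$ a *cut* if $x_j=a$ and $i+R_i\le j$ for all $i<j$. We have
$$\mathbb P(R_i>n\mid x)\le v_n,\qquad \mathbb P(i+R_i\le j\text{ for all }i<j\mid x)\ge B^{-1}.\tag{3.4}$$
Let $T$ be the first positive cut, and let $d$ be the greatest common divisor of the loop lengths.

**Lemma 3.1.** *The cuts divide $x$ into i.i.d. loops $W_1,W_2,\dots$. The sequence following $W_1\cdots W_k$ is independent of $W_1,\dots,W_k$ and has law $\nu$. Moreover, $\mathbb ET<\infty$, and the support of $T=|W_1|$ has greatest common divisor $d$.*

*Proof.* Write $\mathbb P(R_i=r\mid x)=(e^{-\phi}c_r)(\sigma^ix)$, where $c_1=e^{\phi_1}$ and $c_r=e^{\phi_r}-e^{\phi_{r-1}}$ for $r\geq2$. The function $c_r$ depends only on coordinates $0,\dots,r$.

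Fix a loop $w$ of length $j$ and integers $1\le r_i\le j-i$ for $i<j$. The product $c(w,\mathbf r)=\prod_{i<j}c_{r_i}(\sigma^i(wy))$ does not depend on $y\in[a]$. In (3.1), the factor $e^{S_j\phi}$ cancels the factors $e^{-\phi\circ\sigma^i}$. So, for every event $E$,
$$\mathbb P\big(x\in[wa],\ R_i=r_i\ (i<j),\ (\sigma^jx,(R_{j+i})_{i\ge0})\in E\big)=c(w,\mathbf r)\,\mathbb P(E).$$
On this event, the cuts up to $j$ are determined by $(w,\mathbf r)$, and the later cuts are those of the shifted data, translated by $j$. Hence the process restarts independently at each cut. The cuts form a renewal process, possibly terminating.

By (3.4), the expected number of cuts in $[1,N]$ is at least
$$B^{-1}\sum_{j=1}^N\nu(x_j=a)\sim N\,m[a]/B.$$
So the process does not terminate, and the elementary renewal theorem gives $\mathbb ET<\infty$. Finally, $j$ is a cut with positive probability exactly when it is the length of a loop. This proves the last claim. ∎

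### 3.2 The effect of a prefix

For $F\in\mathcal L$ and any finite word $w$, define
$$F_w(y)=F(wy),\qquad G_F(w)=\nu(F_w)-\nu(F).$$
Each $\mathcal L_n$ is closed under $F\mapsto F_w$, and
$$G_F(ww')=G_F(w)+G_{F_w}(w').\tag{3.5}$$
Lemma 3.1 gives $\mathbb E\,G_F(W_1)=0$ for every $F$. Hence $M_j=G_F(W_1\cdots W_j)$ is a martingale with $M_0=0$.

**Lemma 3.2.** *There is $\kappa<\infty$ such that $|G_F(w)|\le\kappa|w|$ for all $F\in\mathcal L$ and all words $w$ of length divisible by $d$. Uniformly over the same $F$ and $w$, we also have $|G_F(w)|\le|w|+o(|w|)$ as $|w|\to\infty$.*

*Proof.* Put $\rho_i=\mathbb P(T>id)$ and $\rho(z)=\sum_{i\geq0}\rho_iz^i$. The coefficients are summable, $\rho(1)=\mathbb ET/d$, and $(1-z)\rho(z)=1-\mathbb Ez^{T/d}$. Since $T/d$ is aperiodic, $\rho$ has no zero in the closed unit disc. By Wiener's lemma, $1/\rho(z)=\sum_{i\geq0}\gamma_iz^i$ with $\sum|\gamma_i|<\infty$.

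Let $a^{\ell}$ denote the word consisting of $\ell$ copies of $a$; it need not be admissible. Put $g_j=\nu(F_{a^{jd}})$ and $\Delta_j=g_{j+1}-g_j$. Only finitely many $\Delta_j$ are nonzero. By regeneration, $g_j=\mathbb E\,\nu(F_{a^{jd}W_1})$. Replacing $W_1$ by $a^T$ changes at most $T$ letters. Thus
$$e_j:=\mathbb E\,g_{j+T/d}-g_j=\sum_{i\geq0}\rho_i\Delta_{j+i}$$
satisfies $|e_j|\le\mathbb ET$. Inverting the convolution gives $\Delta_j=\sum_i\gamma_ie_{j+i}$. Since $|\nu(F_w)-g_{|w|/d}|\le|w|$, the first claim holds with
$$\kappa=1+\mathbb ET\sum_i|\gamma_i|.\tag{3.6}$$

For the second claim, let $\ell=|w|$ and let $T'$ be the first cut at or after $\ell$. Write $x_0\cdots x_{T'-1}=w'w''$ with $|w'|=\ell$. By regeneration, $\nu(F)=\mathbb E\,\nu(F_{w'w''})$. Also
$$|\nu(F_w)-\nu(F_{w'w''})|\le\ell+|G_{F_{w'}}(w'')|\le\ell+\kappa(T'-\ell).$$
Wald's identity and the elementary renewal theorem give $\mathbb E(T'-\ell)=o(\ell)$. ∎

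Define the maximal function
$$G^*_{F,k}(x)=\max_{0\le i\le k}|G_F(x^{(i)})|.$$
It depends on $x$ only, and not on the $R_i$. By (3.5), with $w=x^{(i)}$,
$$G^*_{F,i+k}(x)\le G^*_{F,i}(x)+G^*_{F_w,k}(\sigma^{|w|}x).\tag{3.7}$$
For $\lambda>0$ we have
$$\nu(G^*_{F,k}>\lambda)\le B\,\mathbb P\Big(\max_{j\le k}|M_j|>\lambda\Big).\tag{3.8}$$
To see this, take the first $i\le k$ with $|G_F(x^{(i)})|>\lambda$. Given $x$, the time $\tau_i$ is a cut with probability at least $B^{-1}$. In that case $x^{(i)}=W_1\cdots W_j$ for some $j\le i$.

Finally, we relate $G_F$ to pressure. Let $F\in\mathcal L_n$ and $f=(F-m(F))/n$. Each coordinate affects at most $n$ terms of $S_Nf$, so $S_Nf\in\mathcal L$. The ergodic theorem gives $\nu(S_Nf)=o(N)$. If $|w|=N$, then $|S_Nf(w^\infty)-S_Nf(wy)|\le n$ for all $y$. Hence, for fixed $F$,
$$S_Nf(w^\infty)=G_{S_Nf}(w)+o(N)\quad\text{uniformly over loops of length }N.\tag{3.9}$$
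Also, by (3.2), every function $f'$ satisfies
$$Z_N(\phi+f',a)\le B\sum_{|w|=N}\nu[wa]\,e^{S_Nf'(w^\infty)}.\tag{3.10}$$

## 4. Proof of Theorem B

Let $\phi$ be SPR with $P(\phi)=0$, and let $a$ witness SPR. By (3.2), $\nu(\tau_1=n)\le BZ_n^*(\phi,a)$. So there are $\delta>0$ and $C_0<\infty$ with
$$\nu(e^{\delta\tau_1})\le C_0.\tag{4.1}$$
Put $\Gamma_k=\max_{1\le i\le k}(\tau_i-\tau_{i-1})$. By (3.2),
$$\nu(e^{\delta\Gamma_k})\le kBC_0.\tag{4.2}$$

To track uniformity, let $\mathcal K$ be the class of all PR potentials of pressure zero whose $(n+1)$st variations are at most $v_n$ and which satisfy (4.1) for their own measure $\nu$. Here $a,(v_n),\delta,C_0$ are fixed.

### 4.1 Conditional tails of the first cut

Set
$$Q_L(x)=\mathbb P(T>L\mid x),\qquad q(L)=\sup_{\mathcal K}\|Q_L\|_{L^2(\nu)}.$$
The sequence $q$ is nonincreasing and bounded by $1$.

**Lemma 4.1.** $\sum_Lq(L)<\infty$.

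*Proof.* Fix an integer $r\geq1$ with $(1-B^{-1})^r\le1/8$. Let $\ell\ge1$ and $L=2r\ell$. Condition on an $x$ with $\Gamma_{2L}(x)\le\ell$. For each $k=1,\dots,r$, choose a time
$$j_k\in\big(L+(2k-1)\ell,\ L+2k\ell\big]$$
with $x_{j_k}=a$. If $T>2L$, then at least one of the following holds:

- For some $i<2L$, both $T>i$ and $R_i>\ell$.
- $T>L$, and for each $k$ there is $i\in(j_k-\ell,j_k)$ with $i+R_i>j_k$.

Given $x$, the event $\{T>i\}$ depends only on $R_0,\dots,R_{i-1}$. The intervals $(j_k-\ell,j_k)$ are disjoint from each other and from $[0,L)$. Conditional independence and (3.4) therefore give, for all $x$,
$$Q_{2L}\le v_\ell\sum_{i<2L}Q_i+\tfrac18Q_L+\mathbf 1_{\{\Gamma_{2L}>\ell\}}.$$
Taking $L^2$ norms and using (4.2), we obtain
$$q(4r\ell)\le v_\ell\sum_{i<4r\ell}q(i)+\tfrac18q(2r\ell)+\beta_\ell,\qquad \beta_\ell=(4r\ell BC_0e^{-\delta\ell})^{1/2}.\tag{4.3}$$

Let $U_n=\sum_{i<4rn}q(i)$. By monotonicity,
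$$U_n\le4r\sum_{\ell=0}^{n-1}q(4r\ell),\qquad 2r\sum_{\ell=1}^{n-1}q(2r\ell)\le U_n.$$
Choose $\ell_0\geq1$ with $4r\sum_{\ell\ge\ell_0}v_\ell\le1/4$. Applying (4.3) for $\ell_0\le\ell<n$ yields
$$U_n\le4r\ell_0+\tfrac14U_n+\tfrac14U_n+4r\sum_\ell\beta_\ell .$$
Thus $U_n$ is bounded. ∎

### 4.2 The main estimate

**Proposition 4.2.** *There is $D<\infty$, depending only on $\mathcal K$ and an upper bound for $\kappa$, such that*
$$\int\exp\Big(\frac{G^*_{F,k}}{D\sqrt k}\Big)d\nu\le6\qquad(F\in\mathcal L,\ k\ge1).$$

*Proof.* Fix $n$ and define $s\geq0$ by
$$s^2=\sup_{F\in\mathcal L_n}\mathbb E\big[G_F(W_1)^2\big].$$
This is finite, since $|G_F|\le n$ for $F\in\mathcal L_n$. We first prove the estimate with a constant proportional to $1+s$. We then use it to bound $s$ independently of $n$.

*Step 1.* Put
$$A=\max\{2\kappa/\delta,\ 2eB^2\sqrt{3C_0}\},\qquad\lambda=A(1+s)\sqrt k,\qquad\Theta=\sup_{F\in\mathcal L_n}\nu(e^{G^*_{F,k}/\lambda})<\infty.$$
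Fix $F\in\mathcal L_n$ and let $E=\{G^*_{F,k}>\lambda\}$. By (3.5) and Lemma 3.1, $\mathbb EM_k^2\le ks^2$. So (3.8) and Doob's inequality give $\nu(E)\le B/A^2$.

On $E$, let $\iota\le k$ be the first index with $|G_F(x^{(\iota)})|>\lambda$, and let $w=x^{(\iota)}$. Lemma 3.2, (3.5) and (3.7) give
$$G^*_{F,k}(x)\le\lambda+\kappa(\tau_\iota-\tau_{\iota-1})+G^*_{F_w,k}(\sigma^{|w|}x).$$
The cylinders $[wa]$ arising in this way partition $E$ up to a null set, and $\tau_\iota-\tau_{\iota-1}$ is constant on each. Applying (3.2) on each cylinder gives
$$\nu(e^{G^*_{F,k}/\lambda})\le e+eB\Theta\int_Ee^{\kappa\Gamma_k/\lambda}\,d\nu.\tag{4.4}$$
Since $2\kappa/\lambda\le\delta/\sqrt k$, Jensen's inequality and (4.2) give
$$\nu(e^{2\kappa\Gamma_k/\lambda})\le(kBC_0)^{1/\sqrt k}\le3BC_0.$$
By Cauchy–Schwarz, the coefficient of $\Theta$ in (4.4) is at most $eB^2\sqrt{3C_0}/A\le1/2$. Taking the supremum over $F$, we find
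$$\Theta\le2e<6.\tag{4.5}$$
Since $z^4\le24e^z$ for $z\ge0$, it follows that
$$\|(G^*_{F,k})^2\|_{L^2(\nu)}\le12A^2(1+s)^2k\qquad(F\in\mathcal L_n,\ k\geq1).\tag{4.6}$$

*Step 2.* Lemma 4.1 and monotonicity give $\sum_j2^jq(2^j)<\infty$. Choose $J$, independently of $n$, with
$$24A^2\sum_{j\ge J}2^jq(2^j)\le\tfrac14.$$
If $T\le2^J$, then $|G_F(W_1)|\le\kappa2^J$. If $T\le2^{j+1}$, then $W_1=x^{(i)}$ for some $i\le2^{j+1}$, so $|G_F(W_1)|\le G^*_{F,2^{j+1}}(x)$. Conditioning on $x$, and then using Cauchy–Schwarz and (4.6), we get
$$\begin{aligned}\mathbb E\big[G_F(W_1)^2\big]&\le\kappa^24^J+\sum_{j\ge J}\int(G^*_{F,2^{j+1}})^2\,Q_{2^j}\,d\nu\\&\le\kappa^24^J+24A^2(1+s)^2\sum_{j\ge J}2^jq(2^j)\\&\le\kappa^24^J+\tfrac12(1+s^2).\end{aligned}$$
Taking the supremum over $F\in\mathcal L_n$ gives $s^2\le1+2\kappa^24^J$. By (4.5), the proposition holds with $D=A\big(1+\sqrt{1+2\kappa^24^J}\big)$. ∎

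### 4.3 The transport inequality

Put $K=4\max\{2D^2\log(6B),\ \kappa D\}$. We claim that
$$\sum_{|w|=N}\nu[wa]\,e^{tG_F(w)}\le6B\,e^{Kt^2N/4}\qquad(F\in\mathcal L,\ t>0,\ N\ge1).\tag{4.7}$$
If $t>1/D$, this follows from $tG_F(w)\le t\kappa N\le\kappa Dt^2N$.

If $t\le1/D$, let $k=\lfloor(Dt)^{-2}\rfloor$. Then $t\le1/(D\sqrt k)$ and $1/k\le2D^2t^2$. By induction on $j$, Proposition 4.2, (3.7) and (3.2) give $\nu(e^{tG^*_{F,jk}})\le(6B)^j$. The left side of (4.7) is at most $\nu(e^{tG^*_{F,N}})$. Taking $j=\lceil N/k\rceil\le1+2D^2t^2N$ proves the claim.

Now let $F\in\mathcal L_n$ and $f=(F-m(F))/n$. Apply (4.7) to $S_Nf\in\mathcal L$. With (3.9) and (3.10), this gives $P(\phi+tf)\le Kt^2/4$. Hence
$$I_\phi(\mu)\ge t\,\frac{\mu(F)-m(F)}n-\frac{Kt^2}4.$$
Taking the supremum over $n$ and $F$ by (2.1), and then over $t>0$, gives $I_\phi(\mu)\ge\bar d(\mu,m)^2/K$.

### 4.4 Local uniformity

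Decrease $\delta$ so that $Z_n^*(\phi,a)\le Ce^{-3\delta n}$ for some $C$. Suppose $|\psi-\phi|_{\rm sv}\le\delta$. Adding a constant to $\psi$ changes neither this condition nor the assertion, so assume $P(\psi)=0$. Then $\inf(\psi-\phi)\le0\le\sup(\psi-\phi)$, and so $\|\psi-\phi\|_\infty\le|\psi-\phi|_{\rm sv}$. It follows that
$$Z_n^*(\psi,a)\le Ce^{-2\delta n}.\tag{4.8}$$
In particular, $\psi$ is SPR.

Suppose that no neighbourhood of $\phi$ admits a common constant. Then there are $\psi_j$ of pressure zero, with $|\psi_j-\phi|_{\rm sv}\le2^{-j}\delta$, whose optimal constants tend to infinity. The sequence
$$v_n=\operatorname{var}_{n+1}\phi+\sum_j\operatorname{var}_{n+1}(\psi_j-\phi)$$
is summable. With (4.8), this places $\phi$ and all the $\psi_j$ in one class $\mathcal K$. To reach a contradiction, it suffices to show that their constants (3.6) are bounded.

By (3.1),
$$\mathbb P(n\text{ is a cut})=\sum_{|w|=n}\exp\sum_{i<n}\phi_{n-i}(\sigma^iw^\infty).$$
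Replacing $\phi$ by $\psi_j$ changes this by a factor between $e^{-n\|\psi_j-\phi\|_\infty}$ and $e^{n\|\psi_j-\phi\|_\infty}$. By the renewal equation, each probability $\mathbb P(T>n)$ for $\psi_j$ converges to the one for $\phi$. These probabilities are dominated by the summable sequence $q(n)$. Hence the sequences $(\rho_i)$ of Lemma 3.2 converge in $\ell^1$. Inversion is continuous in the convolution algebra $\ell^1(\mathbb N_0)$, so the constants (3.6) converge. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We return to the setting of Section 3, where $\phi$ is only assumed PR and $a$ is arbitrary.

First, for every $\eta>0$,
$$\sup_{F\in\mathcal L}\nu(G^*_{F,k}>\eta k)\to0\qquad(k\to\infty).\tag{5.1}$$
Indeed, $|M_j-M_{j-1}|\le\kappa|W_j|$. Split each increment according to whether $|W_j|\le L$, and subtract its conditional mean from each part. This gives
$$\mathbb E|M_k|\le\kappa L\sqrt k+2\kappa k\,\mathbb E[T\mathbf 1_{T>L}].$$
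So $\mathbb E|M_k|=o(k)$ uniformly in $F$. Now (5.1) follows from (3.8) and Doob's inequality.

**Lemma 5.1.** *Let $\mathcal X$ be a family of real functions on loops. Suppose that, for some $C,\eta>0$:*

1. *$w'\mapsto X(ww')-X(w)$ belongs to $\mathcal X$ for every $X\in\mathcal X$ and every loop $w$;*
2. *$X(w)\le C$ for every $X\in\mathcal X$ and every prime loop $w$;*
3. *$\pi_k:=\sup_{X\in\mathcal X}\nu\big(X(x^{(k)})>-\eta k\big)\to0$.*

*Then there is $t>0$ such that $\sup_{X\in\mathcal X}\sum_{|w|\geq1}\nu[wa]e^{tX(w)}<\infty$.*

*Proof.* Choose $\Lambda>0$ with $e^{-\Lambda\eta}\le1/(4B)$, and then $k$ with $e^{\Lambda C}\pi_k\le1/(4B)$. Put $t=\Lambda/k$ and $z_j=\sup_X\nu(e^{tX(x^{(j)})})$.

Conditions 1 and 2 give $X(x^{(j)})\le Cj$. So each $z_j$ is finite, and $z_k\le1/(2B)$. Condition 1 and (3.2) give $z_{j+k}\le Bz_jz_k\le z_j/2$. The sum in the statement is therefore at most $\sum_{j\geq1}z_j<\infty$. ∎

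**Upper bound.** Fix $\varepsilon>0$ and consider the family
$$X_F(w)=G_F(w)-(1+\varepsilon)|w|+\alpha N_a(w),\qquad F\in\mathcal L.$$
Condition 1 follows from (3.5), and condition 2 from the second part of Lemma 3.2. By (3.3) and (5.1), $X_F(x^{(k)})/k\to-\varepsilon\alpha$ in probability, uniformly in $F$. This gives condition 3. Let $t$ be provided by Lemma 5.1.

For $F\in\mathcal L_n$, put $f=(F-m(F))/n$ and $f'=t(f-1-\varepsilon+\alpha\mathbf 1_{[a]})$. By (3.9), $S_Nf'(w^\infty)=tX_{S_Nf}(w)+o(N)$ on loops of length $N$. So (3.10) gives $P(\phi+f')\le0$, and hence $\mu(f')\le I_\phi(\mu)$ for every invariant probability measure $\mu$. Since $t$ does not depend on $n$ or $F$, (2.1) yields
$$\bar d(\mu,m)\le1-\frac{\mu[a]}{m[a]}+\varepsilon+\frac{I_\phi(\mu)}t.\tag{5.2}$$

**Lower bound.** Fix a state $b$ and apply Lemma 5.1 to the single function
$$X(w)=\alpha N_a(w)-N_b(w)/m[b]-\varepsilon|w|.$$
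It is additive, is at most $\alpha$ on prime loops, and satisfies condition 3 by (3.3). As above, (3.10) gives $t'>0$ such that
$$\frac{\mu[a]}{m[a]}-\frac{\mu[b]}{m[b]}\le\varepsilon+\frac{I_\phi(\mu)}{t'}$$
for all invariant probability measures $\mu$. The roles of $a$ and $b$ can be exchanged.

Suppose $I_\phi(\mu_j)\to0$, and put $c_j=\mu_j[a]/m[a]$. Then $\mu_j[b]=c_j\,m[b]+o(1)$ for every $b$. For each finite $S'\subset S$,
$$\bar d(\mu_j,m)\ge\sum_{b\in S'}(m[b]-\mu_j[b])\ge1-c_j-m(x_0\notin S')+o(1).$$
Let $S'\uparrow S$ here, and let $\varepsilon\to0$ in (5.2) after $j\to\infty$. This proves Theorem C. ∎

## 6. Proof of Theorem A

**Part 1.** We may assume that $u=\psi-\phi$ is bounded. Theorem B and (2.4) give
$$\bar d(m_\psi,m_\phi)^2\le K\big(m_\psi(u)-m_\phi(u)\big).\tag{6.1}$$
The right side is at most $2K\|u\|_\infty$, which proves the second bound.

By considering the first disagreement of $x$ and $y$, we see that
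$$|u(x)-u(y)|\le\sum_{n\ge0}\operatorname{var}_nu\cdot\mathbf 1_{\{x_n\ne y_n\}}.$$
Integrating against joinings gives $m_\psi(u)-m_\phi(u)\le|u|_{\rm sv}\,\bar d(m_\psi,m_\phi)$. Substituting in (6.1) proves the first bound. The uniformity of $K$ is part of Theorem B.

**Part 2.** Assume $P(\phi)=0$. Fix a state $a$ and $0<\varepsilon<1$. Enumerate $S=\{b_1,b_2,\dots\}$ and put
$$\chi_k=\phi-\varepsilon\mathbf 1_{[a]}+\varepsilon^2\sum_{i=1}^k\mathbf 1_{[b_i]},\qquad k\ge0.$$
Since $\phi$ is not SPR, $\limsup\frac1n\log Z_n^*(\phi,a)=0$. We have $\chi_0\le\phi$ and $Z_n(\chi_0,a)\ge e^{-\varepsilon}Z_n^*(\phi,a)$. Hence $P(\chi_0)=0$.

Therefore $Z_n(\chi_0+\varepsilon^2,a)>B^2$ for some $n$. By monotone convergence, $Z_n(\chi_k,a)>B^2$ for some $k$. The same $B$ is valid for all the $\chi_k$, so (2.3) gives $P(\chi_k)>0$.

Let $k\geq1$ be the least index with $P(\chi_k)>0$, and set $\psi=\chi_k$. Then
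$$Z_n^*(\psi,b_k)=e^{\varepsilon^2}Z_n^*(\chi_{k-1},b_k)$$
has exponential growth rate at most $P(\chi_{k-1})\le0<P(\psi)$. So $\psi$ is SPR. Lemma 2.2 gives
$$0=P(\phi)\ge P(\psi)+m_\psi(\phi-\psi)\ge\varepsilon\,m_\psi[a]-\varepsilon^2,$$
and thus $m_\psi[a]\le\varepsilon$. Also $\|\psi-\phi\|_\infty\le\varepsilon$, so $I_\phi(m_\psi)\le2\varepsilon$ by (2.4). As $\varepsilon\to0$, Theorem C gives $\bar d(m_\psi,m_\phi)\to1$.

**Part 3.** Let $\Sigma=\{-1,1\}^{\mathbb N_0}$ and $\phi=0$. Fix $0<\varepsilon<1$ and put
$$\eta=\sqrt\varepsilon/4,\qquad Y_n=\frac1n\sum_{i<n}x_i,\qquad\psi=\varepsilon\mathbf 1_{\{Y_n\ge\eta\}}.$$
The Bernoulli measure with mean $2\eta$ has entropy at least $\log2-4\eta^2=\log2-\varepsilon/4$. For large $n$, it gives mass at least $3/4$ to $\{Y_n\ge\eta\}$. By the classical variational principle,
$$\log2+\varepsilon/2\le P(\psi)=h(m_\psi)+\varepsilon\,m_\psi(Y_n\ge\eta).$$
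Hence $m_\psi(Y_n\ge\eta)\ge1/2$. On the other hand, $m_\phi(|Y_n|)\le n^{-1/2}$. Since $n|Y_n|/2\in\mathcal L_n$, (2.1) gives, for large $n$,
$$\bar d(m_\psi,m_\phi)\ge\frac\eta4-\frac1{2\sqrt n}\ge\frac1{20}\|\psi-\phi\|_\infty^{1/2}.$$
This completes the proof of Theorem A. ∎

## 7. A consequence for $g$-measures

Theorem B also gives a version, for Markov shifts, of the Lipschitz estimate for $g$-measures on full shifts in [Bh]. A *$g$-function* is a positive Borel function $g$ with $L_{\log g}1=1$. A *$g$-measure* is a probability measure fixed by $L_{\log g}^*$; it is automatically invariant.

**Corollary D.** *Let $g$ be a $g$-function on a transitive Markov shift, with $g$-measure $\mu_g$. Suppose that $\log g$ is SPR, with constant $K$ in Theorem B. Then, for every $g$-function $g'$ and every $g'$-measure $\mu$,*
$$\bar d(\mu,\mu_g)\le\sqrt{K/2}\;\|\log g'-\log g\|_\infty.$$

*Proof.* Put $\phi=\log g$ and $u=\log g'-\log g$, and assume $\varepsilon=\|u\|_\infty<\infty$. Since $L_\phi1=1$, (2.2) gives $Z_n(\phi,a)\le B$, so $P(\phi)\le0$. Lemma 2.2, with $\psi=\log g'$, $\hat\nu=\mu$ and $p=0$, then gives $I_\phi(\mu)\le\mu(u)$.

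For each $x$ we have $\sum_{\sigma y=x}g'(y)e^{-u(y)}=1$. Hoeffding's lemma therefore gives $\sum_{\sigma y=x}g'(y)u(y)\le\varepsilon^2/2$. Integrating, $\mu(u)\le\varepsilon^2/2$. By Theorem B, $\bar d(\mu,m_\phi)\le\sqrt{K/2}\,\varepsilon$. The case $g'=g$ shows that $\mu_g=m_\phi$. ∎
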